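\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\ta}{\mathfrak{t}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lemma}[stmcounter]{Lemma}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{con}[stmcounter]{Construction}

\begin{document}

\title{A small quasitoric manifold which is not toric origami}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ayzenberg, Masuda, Park and
Zeng that in every even dimension starting from $6$ some quasitoric
manifold is not equivariantly homeomorphic to a toric origami
manifold. The $6$-dimensional example lies over a hexagonal prism with
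six edges cut off. The obstruction is a cycle of four facets, and it is
found by applying the pigeonhole principle twice.
\end{abstract}

\maketitle

\section*{Introduction}

Cannas da Silva, Guillemin and Pires \cite{CGP} extended Delzant's
classification of symplectic toric manifolds to toric origami
manifolds, on which the symplectic form may degenerate along a
hypersurface. A single Delzant polytope is replaced in their theory by
several polytopes glued along facets. How much does this freedom add?
Quasitoric manifolds form a natural test class, and in dimension $4$
all of them are obtained, by the following result of Masuda and Park
\cite{MP}.

\begin{thm}\label{thmFour}
Up to equivariant diffeomorphism, every closed simply connected smooth
$4$-manifold with an effective smooth $T^2$-action is a toric origami
manifold.
\end{thm}

Ayzenberg, Masuda, Park and Zeng \cite{AMPZ} showed that the situation
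changes in all higher dimensions.

\begin{thm}\label{thmMain}
Let $n\geqslant 3$. There is a quasitoric manifold of dimension $2n$
which admits no equivariant homeomorphism onto a toric origami
manifold.
\end{thm}

Their proof decomposes simplicial spheres into connected sums and shows,
by the isoperimetric inequality and Lipschitz estimates, that some
triangulations of $S^2$ cannot be decomposed into small pieces. The four
color theorem and Steinitz's theorem then produce a quasitoric manifold.
The explicit example given there lies over a polytope with $15490$
facets.

The purpose of this note is to prove Theorem~\ref{thmMain} without any
of these tools, using a polytope with $14$ facets. If a quasitoric
manifold is toric origami, then each facet of its orbit polytope
acquires an outward normal, which is one of the two signed versions of
its characteristic vector. We show that these normals cannot take only
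two values along a cycle of four facets. In our example every choice of
signs creates such a cycle.

Several ingredients are taken over from \cite{AMPZ}: the reduction to
templates whose graph is a tree, the subgraph attached to a facet, the
idea of playing a characteristic function with few values against the
fact that a convex polytope has distinct outward normals, and
multiplication by $S^2$ to raise the dimension. The four-cycle
obstruction and the example replace the rest of that proof. Both have
classical relatives in graph theory. The obstruction rests on the
simplest case of the chordality of intersection graphs of subtrees of a
tree \cite{Bu,Ga}. Forcing a two-colored quadrilateral by means of many
common neighbors is a familiar device in the study of acyclic colorings
\cite{Gr,KM}.

Section~\ref{sectTopology} states the standard facts on quasitoric and
toric origami manifolds that we use. The obstruction is derived in
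section~\ref{sectTrees}, and the example is built in
section~\ref{sectProof}. Section~\ref{sectConclusion} contains further
examples and a question.

\section{Topological preliminaries}\label{sectTopology}

Let $T=T^n$ be the compact torus. We identify its Lie algebra $\ta$ and
the dual $\ta^*$ with $\Ro^n$, and denote the standard basis of the
lattice $\Zo^n$ by $e_1,\ldots,e_n$. Circle subgroups of $T$ correspond
bijectively to primitive vectors of $\Zo^n$ taken up to sign.

\subsection{Quasitoric manifolds}

Let $P$ be a simple $n$-polytope. A \emph{characteristic function}
$\Lambda$ assigns to each facet of $P$ an element of $\Zo^n/\pm$ so that
the $n$ facets through any vertex receive a basis of $\Zo^n$. For
$x\in P$ let $T_x$ be the subtorus generated by the circles $\Lambda(F)$
with $x\in F$. Put
\[
M_{(P,\Lambda)}=(P\times T)/\sim,\qquad
(x,t)\sim(x,t')\ \text{ if }\ t^{-1}t'\in T_x.
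\]
By Davis and Januszkiewicz \cite{DJ} (see also \cite[Ch.~7]{BP}), this is
a quasitoric manifold of dimension $2n$, and it is simply connected. Its
orbit space is $P$, and the orbit over $x$ has stabilizer $T_x$.

\subsection{Toric origami manifolds}

A closed $2$-form $\omega$ on a $2n$-manifold $M$ is an \emph{origami
form} if $\omega^n$ vanishes transversally along a hypersurface $Z$,
the restriction of $\omega$ to $Z$ has maximal rank, and the kernel of
this restriction is tangent to the fibers of an oriented circle bundle
with compact base. The hypersurface $Z$, possibly empty, is the
\emph{fold}. A \emph{toric origami manifold} is a closed connected
$2n$-manifold with an origami form and an effective Hamiltonian
$T$-action, with moment map $\mu\colon M\to\ta^*$. Twisting the action
by an automorphism of $T$ gives another toric origami manifold. So
Theorem~\ref{thmMain} has the same content whether or not equivariant
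maps are allowed such a twist.

\subsection{Origami templates}

The \emph{template graph} $\Gamma$ of a toric origami manifold $M$ has
a node $v$ for each component of $M\setminus Z$ and an edge $e$ for each
component $Z_e$ of $Z$. The edge $e$ joins the nodes on the two sides of
$Z_e$; it is a loop if $Z_e$ is one-sided. This graph is finite and
connected. Let $M_v$ be the closure of the component $v$, and put
$\Delta_v=\mu(M_v)$ and $\Phi_e=\mu(Z_e)$. We need the following part of
the classification of toric origami manifolds.

\begin{thm}[{\cite[\S\S 2--3]{CGP}; see also \cite[\S\S 2, 5]{HP}}]
\label{thmTemplate}
Suppose that $\Gamma$ has no loops.
\begin{enumerate}
\item[(a)] Each $\Delta_v$ is an $n$-dimensional Delzant polytope; in
particular, it is convex, simple and rational. If $e$ joins $u$ and $v$,
then $\Phi_e$ is a facet of both $\Delta_u$ and $\Delta_v$, called a
\emph{fold facet}, and the two polytopes coincide in a neighborhood of
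$\Phi_e$. The fold facets of $\Delta_v$ corresponding to different edges
at $v$ are disjoint.
\item[(b)] The moment map identifies $M/T$ with the space $Q$ obtained
from the disjoint union of the $\Delta_v$ by gluing, for every edge $e$,
the two copies of $\Phi_e$.
\item[(c)] The stabilizer of the orbit over $x\in\Delta_v$ is generated
by the circles given by the normals of the non-fold facets of $\Delta_v$
which contain $x$.
\end{enumerate}
\end{thm}

Part (c) reflects the way $M$ is assembled. One obtains $M_v$ from the
symplectic toric manifold of $\Delta_v$ by replacing the submanifolds
over the fold facets with their normal circle bundles. This removes the
circles of the fold facets from the usual stabilizers.

\begin{con}[Facets of the orbit space]\label{conFacets}
Regard the polytopes $\Delta_v$ as subsets of $Q$. Let $e$ join $u$ and
$v$. Since $\Delta_u$ and $\Delta_v$ coincide near $\Phi_e$, a non-fold
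facet of $\Delta_u$ that meets $\Phi_e$ is \emph{continued} by a
non-fold facet of $\Delta_v$, which has the same intersection with
$\Phi_e$ and the same outward normal. Continuation generates an
equivalence relation on the non-fold facets of all the polytopes. A
\emph{facet of $Q$} is the union of an equivalence class.

Thus a facet $F$ of $Q$ has a primitive outward normal
$\nu(F)\in\Zo^n$, with a well-defined sign. It meets $\Delta_v$ exactly
when its class contains a facet of $\Delta_v$. Hence the nodes $v$ with
$F\cap\Delta_v\neq\varnothing$ span a connected subgraph
$\Gamma_F\subset\Gamma$. By (c), the facets of $Q$ are the closures of
the connected components of the set of orbits with one-dimensional
stabilizer, and on the component corresponding to $F$ this stabilizer is
the circle $\pm\nu(F)$.
\end{con}

\section{Subtrees of the template graph}\label{sectTrees}

The first lemma is well known (cf.\ \cite{MP,AMPZ}).

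\begin{lemma}\label{lemTree}
If a toric origami manifold $M$ is simply connected, then its template
graph $\Gamma$ is a tree.
\end{lemma}

\begin{proof}
Suppose that an edge $e$ is a loop or lies on a cycle. Then
$M\setminus Z_e$ is connected, so some closed curve crosses the closed
hypersurface $Z_e$ exactly once, transversally. Its intersection number
with $Z_e$ is nonzero modulo $2$, so it is not contractible.
\end{proof}

Here is the obstruction.

\begin{lemma}\label{lemSquare}
Suppose that $M_{(P,\Lambda)}$ is equivariantly homeomorphic to a toric
origami manifold. Then one can choose representatives
$\nu(F)\in\Zo^n$ of the classes $\Lambda(F)$ so that $P$ has no facets
$F\neq F'$, $G\neq G'$ for which
\[
\nu(F)=\nu(F'),\qquad \nu(G)=\nu(G'),
\]
and each of $F,F'$ meets each of $G,G'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemTree} the template graph $\Gamma$ is a tree, so
Theorem~\ref{thmTemplate} applies. The homeomorphism identifies $P$ with
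$Q$ and preserves stabilizers. In both spaces the facets are the
closures of the components of the set of orbits with one-dimensional
stabilizer. So the facets of $P$ are those of $Q$, and the outward normal
$\nu(F)$ of Construction~\ref{conFacets} represents $\Lambda(F)$. The
subtrees $\Gamma_F$ have two properties.
\begin{enumerate}
\item \emph{If $F$ meets $G$, then $\Gamma_F$ meets $\Gamma_G$.} Indeed,
a point of $F\cap G$ lies in some $\Delta_v$.
\item \emph{If $F\neq F'$ and $\nu(F)=\nu(F')$, then $\Gamma_F$ and
$\Gamma_{F'}$ are disjoint.} Indeed, at a common node $v$ the convex
polytope $\Delta_v$ would have two different facets with the same
outward normal.
\end{enumerate}

Suppose that $F,F',G,G'$ are as in the statement. By (2), the subtrees
$\Gamma_F$ and $\Gamma_{F'}$ are disjoint, so they are separated by some
edge of the tree $\Gamma$. By (1), each of the subtrees $\Gamma_G$ and
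$\Gamma_{G'}$ meets both of them, and therefore contains this edge. This
contradicts (2) for $G$ and $G'$.
\end{proof}

\section{Proof of Theorem~\ref{thmMain}}\label{sectProof}

\begin{con}\label{conExample}
Take a hexagonal prism with bases $B_+,B_-$ and lateral facets
\[
A_1,\ C_3,\ A_2,\ C_1,\ A_3,\ C_2
\]
in cyclic order. The six edges $C_k\cap B_\pm$ are pairwise disjoint.
Cut them off by planes close to them, and call the new facets $D_k^\pm$.
The result is a simple $3$-polytope $P$ with $14$ facets, shown in
Fig.~\ref{figP}. Define
\[
\Lambda(A_k)=e_1,\qquad
\Lambda(B_\pm)=\Lambda(C_k)=e_2,\qquad
\Lambda(D_k^\pm)=e_3\qquad (k=1,2,3).
\]
Facets with the same value are disjoint, since the cuts have separated
$C_k$ from $B_\pm$. So the three facets at any vertex receive
$e_1,e_2,e_3$, and $\Lambda$ is a characteristic function. The only
other property we need is inherited from the prism:
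\begin{equation}\label{eqKey}
\text{if $\{i,j,k\}=\{1,2,3\}$, then $A_i$ and $A_j$ both meet each of
$B_+$, $B_-$, $C_k$.}\tag{$*$}
\end{equation}
\end{con}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=1.4,yscale=0.7]
  \fill[yellow!45] (0,-1) rectangle (6,4);
  \foreach \pos/\ia/\ic in {0/1/3,2/2/1,4/3/2}{
    \filldraw[fill=blue!20] (\pos,0) rectangle (\pos+1,3);
    \filldraw[fill=white] (\pos+1,0) rectangle (\pos+2,1);
    \filldraw[fill=white] (\pos+1,2) rectangle (\pos+2,3);
    \draw (\pos+1,1) rectangle (\pos+2,2);
    \node at (\pos+0.5,1.5) {$A_{\ia}$};
    \node at (\pos+1.5,1.5) {$C_{\ic}$};
    \node at (\pos+1.5,2.5) {$D_{\ic}^{+}$};
    \node at (\pos+1.5,0.5) {$D_{\ic}^{-}$};
  }
  \node at (3,3.5) {$B_+$};
  \node at (3,-0.5) {$B_-$};
\end{tikzpicture}
\end{center}
\caption{The boundary of $P$, unrolled; the left and right sides are to
be glued. The three colors are the three values of $\Lambda$.}
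\label{figP}
\end{figure}

For $n\geqslant 3$ put $P_n=P\times[0,1]^{n-3}$. Each facet $F$ of $P$
gives a facet $F\times[0,1]^{n-3}$ of $P_n$, for which we keep the name
$F$ and the value $\Lambda(F)$. To the two facets coming from the ends of
the $m$-th interval assign $e_{3+m}$. Facets with the same value are
still disjoint, so we get a characteristic function $\Lambda_n$ on $P_n$,
and \eqref{eqKey} still holds. Theorem~\ref{thmMain} follows from the
next statement.

\begin{prop}\label{propMain}
For every $n\geqslant 3$, the $2n$-dimensional quasitoric manifold
$M_{(P_n,\Lambda_n)}$ is not equivariantly homeomorphic to a toric
origami manifold.
\end{prop}

\begin{proof}
Otherwise, choose $\nu$ as in Lemma~\ref{lemSquare}. On the three facets
$A_1,A_2,A_3$ it takes values in $\{e_1,-e_1\}$, so $\nu(A_i)=\nu(A_j)$
for some $i\neq j$. Let $k$ be the third index. On the three facets
$B_+,B_-,C_k$ it takes values in $\{e_2,-e_2\}$, so $\nu(G)=\nu(G')$ for
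two of them, $G\neq G'$. By \eqref{eqKey}, each of $A_i,A_j$ meets each
of $G,G'$. This contradicts Lemma~\ref{lemSquare}.
\end{proof}

\section{Discussion and open questions}\label{sectConclusion}

\subsection{Infinitely many examples}
Cut off a vertex of $P_n$, and assign to the new facet the sum of the
$n$ vectors at that vertex, with any signs. This gives a characteristic
function again. Since $n\geqslant 3$, any two old facets that met before
still meet, so the proof of Proposition~\ref{propMain} applies unchanged.
Repeating the operation gives infinitely many examples in each dimension
$2n\geqslant 6$.

\subsection{Products}
Masuda and Park \cite{MP} showed that a product of toric origami
manifolds, such as $S^4\times S^4$, may fail to be toric origami. The
same can happen with quasitoric factors. Let $N$ be the quasitoric
manifold over a hexagon whose sides receive $e_1$ and $e_2$ alternately.
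It is toric origami by Theorem~\ref{thmFour}. The orbit polytope of
$N\times N$ has three facets with value $e_1$ and three with value $e_3$,
and each of the former meets each of the latter. For any choice of signs,
two facets in each triple receive the same vector. So $N\times N$ is not
toric origami, by Lemma~\ref{lemSquare}.

\subsection{The smallest example}
Lemma~\ref{lemSquare} ignores the positions of the facets of a template
and most of the Delzant condition. Other obstructions may therefore
apply to smaller polytopes.

\begin{problem}
What is the least number of facets of a simple $3$-polytope over which
some quasitoric manifold is not toric origami?
\end{problem}

By Proposition~\ref{propMain}, the answer is at most $14$.

\end{document}
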